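# CARDINAL PRESERVING IDEALS OVER $\aleph_2$

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that "GCH + $NS_{\aleph_2}$ is $\aleph_1$-preserving" has exactly the strength of an $(\omega,\omega_1+1)$-repeat point. For the restriction of $NS_{\aleph_2}$ to cofinality $\omega$, the exact strength is an $(\omega,\omega_1)$-repeat point. This answers a question of Gitik and Shelah and completes the computation for successors of regular uncountable cardinals. The lower bounds need only precipitousness of the nonstationary ideal together with some $\aleph_1$-presaturated normal ideal over $\aleph_2$.

---

Gitik and Shelah [G-S] constructed models of GCH in which $NS_{\mu^+}$ is $\aleph_1$-preserving, for $\mu$ regular and uncountable. They start from an $(\omega,\mu+1)$-repeat point, or from an $(\omega,\mu)$-repeat point if the ideal is restricted to cofinality $\omega$. For $\mu>\aleph_1$ these assumptions are optimal, since by Gitik [G2], [G3] precipitousness already requires them.

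Over $\aleph_2$ precipitousness is much weaker. By [G1], a measurable suffices for the restricted ideal, and a measurable of order 2 for the whole ideal. For $\aleph_1$-preservation, the lower bound of [G-S, Theorem 2.7] is a cardinal of Mitchell order $\omega_1$, and it is asked there whether the repeat point assumptions can be weakened. We prove that they cannot.

The arguments of [G2], [G3] rest on the covering lemma, which does not supply indiscernibles below $\aleph_2$. We take them instead from the iteration of the core model induced by one generic embedding, and then reflect their first order properties. The idea of examining this iteration above $\kappa$ comes from [G-S, Lemmas 2.5, 2.6]. From [G2], [G3] we take the device of marking the index of a measure by a set, and the plan of making the marked index constant along a sequence of indiscernibles.

Section 1 contains the combinatorics of repeat points. Section 2 analyzes the iteration. The theorems are stated and proved in Section 3.

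**Notation.** $NS_\kappa$ is the nonstationary ideal over a regular $\kappa$, and $NS^\omega_\kappa$ is its restriction to cofinality $\omega$. Let $\theta<\kappa$ be regular and uncountable, and let $I$ be a normal ideal over $\kappa$.

- $I$ is *$\theta$-preserving* if it is precipitous and $\theta$ remains a cardinal after forcing with $I^+$.
- $I$ is *$\theta$-presaturated* if, after this forcing, the range of each sequence of ordinals of length $<\theta$ is covered by a set which has size $\kappa$ in $V$.

We use the following facts from [B-T]; see [G-S, 1.1–1.5]. A $\theta$-presaturated ideal is precipitous, and its generic ultrapower is closed under sequences of length $<\theta$ from the generic extension. If $2^\kappa=\kappa^+$, the two notions coincide.

We often use Fodor's lemma in this form: a regressive function on a stationary subset of an ordinal of uncountable cofinality is bounded on a stationary set.

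## 1. Repeat Points and Full Ordinals

In this section we work in a model of GCH with a coherent sequence of measures $\langle U(x,\gamma):\gamma<o(x)\rangle$. Fix a measurable $\kappa$ and a regular uncountable $\mu<\kappa$. For a set of ordinals $A$, let $A[x]$ consist of all $\gamma<o(x)$ with $A\cap x\in U(x,\gamma)$, together with $o(x)$ itself if $x\in A$. Write $U_\gamma=U(\kappa,\gamma)$, and for $A\subseteq\kappa$ put
$$\hat A=\{\gamma<o(\kappa):A\in U_\gamma\}.$$

The ultrapower by $U_\gamma$ is closed under $\kappa$-sequences, and its measures on $\kappa$ are the $U_\varepsilon$ for $\varepsilon<\gamma$. If $i$ is the ultrapower map, then $i(A)[\kappa]$, computed there, is $\hat A\cap(\gamma+1)$. We combine this with Łoś's theorem without comment.

If $A$ is the diagonal intersection of $\langle A_\zeta:\zeta<\kappa\rangle$, then $\hat A=\bigcap_\zeta\hat A_\zeta$. Hence:

$$\text{if } |Y|\le\kappa \text{ and } \gamma\in o(\kappa)\setminus Y,\text{ then }\hat A\cap Y=\emptyset\text{ for some }A\in U_\gamma. \tag{1}$$

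**Definition 1.1** ([G2]).

(a) $\beta<o(\kappa)$ is an *up-repeat point* if no $A$ has $\max\hat A=\beta$.

(b) $\alpha$ is an *$(\omega,\rho)$-repeat point* if $\operatorname{cf}\alpha=\omega$, $\alpha+\rho\le o(\kappa)$, and whenever $[\alpha,\alpha+\rho)\subseteq\hat A$ there are unboundedly many $\xi<\alpha$ with $[\xi,\xi+\rho)\subseteq\hat A$.

These notions are studied in [G2]. We prove all the facts about them that we need.

**Definition 1.2.** Let $\alpha$ be a nonzero limit ordinal.

(a) An ordinal $\gamma\in[\alpha,o(\kappa))$ *reflects at* $\alpha$ if $\hat A\cap\alpha$ is unbounded in $\alpha$ for every $A\in U_\gamma$.

(b) For $\sigma\le o(x)$, let $\Phi_x(\eta,s,\sigma)$ say: for every $A\subseteq x$, if $A[x]$ meets $[\eta,\sigma)$, then it meets $[\eta,s)$. We call $\alpha\le o(x)$ *full for* $x$ if for every $\eta<\alpha$ there is $s<\alpha$ with $\Phi_x(\eta,s,\alpha)$.

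We omit $x$ when it is $\kappa$.

**Lemma 1.3.** *If $\gamma$ reflects at $\alpha$ and $\alpha\le\gamma'<\gamma$, then $\gamma'$ reflects at $\alpha$.*

**Proof:** Suppose that $B\in U_{\gamma'}$ and $b_0=\sup(\hat B\cap\alpha)<\alpha$. Let $b_1=\sup(\hat B\cap\gamma)$, so $\alpha\le b_1\le\gamma$. Pick $A\in U_{b_1}\setminus U_{b_0}$. The set
$$\{x<\kappa:\sup(B[x]\cap o(x))\in A[x]\}$$
belongs to $U_\gamma$, but to no $U_\varepsilon$ with $b_0<\varepsilon<\alpha$. This is a contradiction. $\square$

**Lemma 1.4.** *Let $\alpha$ be a limit ordinal with $\operatorname{cf}\alpha\le\kappa$. Let $\mathcal Y$ be a nonempty family of unbounded subsets of $\alpha$, any $\kappa$ of which have a common subset in $\mathcal Y$. Then for each $\eta<\alpha$ there is $s<\alpha$ such that every member of $\mathcal Y$ meets $(\eta,s)$. Hence there is $\alpha'\le\alpha$ of cofinality $\omega$ in which all members of $\mathcal Y$ are unbounded.*

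**Proof:** Otherwise choose a counterexample for each $s$ in a cofinal set of size $\le\kappa$. A common subset of these is bounded in $\alpha$. For the last assertion, iterate $\eta\mapsto s$ $\omega$ times. $\square$

Consider the following smallness assumption.

**(H)** There is no $\alpha$ of cofinality $\omega$ such that $\alpha+\mu<o(\kappa)$ and $\alpha+\mu$ reflects at $\alpha$.

**Lemma 1.5.** *If (H) fails, then there is an ordinal which is both an $(\omega,\mu)$-repeat point and an $(\omega,\mu+1)$-repeat point.*

**Proof:** Let $\alpha$ witness the failure, let $\rho\in\{\mu,\mu+1\}$, and suppose $[\alpha,\alpha+\rho)\subseteq\hat A$. Then $U_{\alpha+\mu}$ contains the set of $x$ such that, for some $\xi$, we have $o(x)=\xi+\mu$ and $[\xi,\xi+\rho)\subseteq A[x]$. So unboundedly many ordinals below $\alpha$ have the form $\xi+\mu$ with $[\xi,\xi+\rho)\subseteq\hat A$. These $\xi$ are also unbounded, since $\xi+\mu<\xi'+\mu$ implies $\xi+\mu\le\xi'$. $\square$

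**Lemma 1.6.** *Assume (H). Then:*

*(a) every full ordinal has cofinality $\omega$;*

*(b) there is no up-repeat point;*

*(c) for each $\beta<o(\kappa)$ there is $E\subseteq\kappa$ with $\max\hat E=\beta$ such that, if $\beta$ is a limit point of $\hat E$ and $\operatorname{cf}\beta\le\kappa$, then $\beta$ is full.*

**Proof:** We begin with an observation. Let $\alpha$ be full, and for $\eta<\alpha$ let $s(\eta)$ be the least witness. By (1), applied to $\gamma=s(\eta)$, we have $s(\eta)>\eta+\mu$. Thus $\alpha'=\sup_n s^n(0)\le\alpha$ has cofinality $\omega$. Suppose that $\alpha\le\sigma\le o(\kappa)$ and $\Phi(\eta,\alpha,\sigma)$ holds for all $\eta<\alpha$. Then every ordinal in $[\alpha',\sigma)$ reflects at $\alpha'$, so (H) gives
$$\sigma\le\alpha'+\mu. \tag{2}$$

(a) If $\operatorname{cf}\alpha>\omega$, then $\alpha'<\alpha$ and $\alpha'+\mu<s(\alpha')<\alpha$. This contradicts (2) with $\sigma=\alpha$.

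(b) Let $\beta$ be the least up-repeat point. The set $\{x:o(x)=0\}$ shows that $\beta>0$. For $\eta<\beta$ fix $E_\eta$ with $\max\hat E_\eta=\eta$, and put $e_\eta(x)=\max E_\eta[x]$ when this exists. The function $e_\eta$ represents $\eta$ modulo each $U_\gamma$ with $\gamma\ge\eta$. Let $\sigma\le o(\kappa)$ be least such that $\hat A$ meets $(\beta,\sigma)$ for all $A\in U_\beta$. By (1), $\sigma>\beta+\mu$.

Fix $\eta<\beta$. We first show $\Phi(\eta,\beta,\sigma)$. Otherwise there is $B$ with $m=\min(\hat B\setminus\eta)\in[\beta,\sigma)$. The set
$$\{x:B[x]\cap[e_\eta(x),o(x))=\emptyset\}$$
is in $U_\beta$, but in no $U_\gamma$ with $\gamma>m$. By (1) and the minimality of $\sigma$, some $A\in U_\beta$ has $\hat A\cap(\beta,m]=\emptyset$. The intersection of these two sets contradicts the choice of $\sigma$.

It follows that the statement $\exists s<\gamma\ \Phi(\eta,s,\gamma)$ holds for all $\gamma\in(\beta,\sigma)$, with $s=\beta$. So the set
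$$\{x:\neg\exists s<o(x)\ \Phi_x(e_\eta(x),s,o(x))\}$$
is in none of these $U_\gamma$, and hence is not in $U_\beta$. Therefore $\Phi(\eta,s,\beta)$ holds for some $s<\beta$, and necessarily $s>\eta$.

Thus $\beta$ is a limit ordinal and is full. Now (2), with $\alpha=\beta$, contradicts $\sigma>\beta+\mu$.

(c) By (b), there is $E$ with $\max\hat E=\beta$, and the functions $e_\eta$ exist for all $\eta<o(\kappa)$. If $\beta$ is not a limit or does not reflect at itself, shrink $E$ so that $\beta$ is not a limit point of $\hat E$.

It remains to show that $\beta$ is full if it reflects at itself and $\operatorname{cf}\beta\le\kappa$. Given $\eta<\beta$, Lemma 1.4 yields $s<\beta$ such that $\hat A$ meets $(\eta,s)$ for all $A\in U_\beta$. If $\hat B$ meets $[\eta,\beta)$, then
$$\{x:B[x]\cap[e_\eta(x),o(x))\ne\emptyset\}\in U_\beta .$$
This set is in $U_\varepsilon$ for some $\varepsilon\in(\eta,s)$, so $\hat B$ meets $[\eta,s)$. $\square$

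## 2. Generic Iterations of the Core Model

Assume that there is no inner model with $o(\tau)=\tau^{++}$. Let $K$ be Mitchell's core model. The notation of Section 1 now refers to $K$. We quote the following; see [Mi1], [Mi2], [Z].

**Fact 2.1.** *$K$ satisfies GCH, is uniformly definable, and is unchanged by set forcing. In $V$ and in its set generic extensions, every elementary embedding of $K$ into a transitive class is the map of a linear iteration of $K$ by measures from the coherent sequence, with strictly increasing critical points.*

Let $j:V\to M\subseteq V[G]$ be a well-founded generic ultrapower by a normal ideal over $\kappa$. Write $K'$, $o'$, $U'$ for $K$, $o$, $U$ as computed in $M$. The sets $A[x]$ in this section are computed in $K'$.

The map $j\restriction K:K\to K'$ comes from an iteration $\langle K_\nu,i_{\eta\nu}\rangle$. Let $W_\nu$ be the measure used at stage $\nu$, and $\kappa_\nu$ its critical point. Then $\kappa_0=\kappa$ and
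$$W_\nu=U^{K_\nu}(\kappa_\nu,o'(\kappa_\nu)).$$
For $\delta\le\kappa_\nu$, the models $K_\nu$ and $K'$ have the same subsets of $\delta$, the same functions from $\delta$ to $o'(\delta)$, and the same measures on $\delta$ with index below $o'(\delta)$. For $\delta<\kappa_\nu$ we also have $o^{K_\nu}(\delta)=o'(\delta)$.

The next lemma is standard.

**Lemma 2.2.** *No $W_\nu$ belongs to $M$.*

**Proof:** The restriction $e$ of $i_{\nu,\nu+1}$ to $K_{\nu+1}$ is elementary into $\mathrm{Ult}(K_{\nu+1},i_{\nu,\nu+1}(W_\nu))$. Copy the rest of the iteration by $e$. This gives an elementary map $e^*$ from $K'$ into a linear iterate of $K$, which is well-founded.

The remaining critical points are above $\kappa_\nu$, and their copies are above $e(\kappa_\nu)$. So $e^*$ and $e$ agree on subsets of $\kappa_\nu$. Thus $W_\nu$ is derived from $e^*$, and $\mathrm{Ult}(K',W_\nu)$ is well-founded.

If $W_\nu\in M$, then Fact 2.1, applied in $M$, gives $W_\nu=U'(\kappa_\nu,\gamma)$ for some $\gamma<o'(\kappa_\nu)$. But then $W_\nu$ occurs twice on the sequence of $K_\nu$. $\square$

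For the rest of the section, **assume that $\kappa\ge\aleph_2$ and the ideal is $\aleph_1$-presaturated**. Cofinality and stationarity refer to $V[G]$ unless another model is named. Since ${}^\omega M\cap V[G]\subseteq M$, the models $M$ and $V[G]$ agree on which ordinals have cofinality $\omega$, and $\omega_1^{V[G]}=\omega_1^V$.

We have $(\kappa^+)^K=(\kappa^+)^V$. Otherwise $\mathcal P(\kappa)\cap K$ has an enumeration of length $\kappa$ in $V$, and $M$ computes $W_0$ from its image under $j$. Denote this ordinal by $\kappa^+$. By presaturation, it has uncountable cofinality.

**Definition 2.3.** An ordinal $\delta$ is *reached* at the limit stage $\nu$ if $i_{\eta\nu}(\kappa_\eta)=\delta$ for unboundedly many $\eta<\nu$. In that case put
$$I_\delta=\{\kappa_\eta:\eta<\nu,\ i_{\eta\nu}(\kappa_\eta)=\delta\}.$$
For $x=\kappa_\eta\in I_\delta$, let $\pi_{x\delta}=i_{\eta\nu}$ and $\gamma_\delta(x)=\pi_{x\delta}(o'(x))$.

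The ranges of the maps $\pi_{x\delta}$ increase to $K_\nu$, and $\operatorname{ran}\pi_{x\delta}\cap\delta=x$. So $\delta=\sup_{\eta<\nu}\kappa_\eta$, and $\delta$ determines $\nu$.

A limit point $x<\delta$ of $I_\delta$ is reached at some stage $\eta<\nu$, with $i_{\eta\nu}(x)=\delta$. Since $x$ is moved, $x=\kappa_\eta$. Hence $I_\delta$ is closed and unbounded in $\delta$. An element $x$ of $I_\delta$ is a limit point of $I_\delta$ if and only if it is reached, and then $I_x=I_\delta\cap x$.

If $x=\kappa_\eta\in I_\delta$, $A\in K'$ and $A\cap\delta\in\operatorname{ran}\pi_{x\delta}$, then $x\in A$ if and only if $A\cap x\in W_\eta$. Therefore, for such $A$ and all $\varepsilon\le o'(x)$,
$$\varepsilon\in A[x]\iff A\cap\delta\in U^{K_\nu}(\delta,\pi_{x\delta}(\varepsilon)). \tag{3}$$

**Lemma 2.4.** *If $\kappa<\delta<j(\kappa)$ and $\delta$ is regular in $K'$, then $\delta$ is reached or $\operatorname{cf}\delta>\omega$. In particular, the successor cardinals of $K'$ in this interval have uncountable cofinality.*

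**Proof:** We show by induction on $\nu$ that every $\delta\in(\kappa,i_{0\nu}(\kappa^+)]$ which is regular in $K_\nu$ is reached at a stage $\le\nu$ or has uncountable cofinality. Note that an ordinal above $\kappa_\nu$ is not reached at a stage $\le\nu$. The case $\nu=0$ was checked above.

Consider stage $\nu+1$. If $\delta\le\kappa_\nu$ or $\kappa_\nu>i_{0\nu}(\kappa)$, the induction hypothesis applies directly. Otherwise let $\lambda=\operatorname{cf}^{K_\nu}\delta$. Closure of the ultrapower gives $\lambda>\kappa_\nu$. Counting functions, using GCH, gives $\lambda\le i_{0\nu}(\kappa^+)$. By induction, $\operatorname{cf}\delta=\operatorname{cf}\lambda>\omega$.

Let $\nu$ be a limit, and write $\delta=i_{\eta\nu}(\delta_\eta)$ for large $\eta<\nu$. If $\delta_\eta<\kappa_\eta$ for some $\eta$, then $\delta=\delta_\eta$ and we use induction. If $\delta_\eta=\kappa_\eta$ unboundedly often, then $\delta$ is reached. In the remaining case, $\delta_\eta>\kappa_\eta$ for all $\eta$ from some $\eta_0$ on. Each of these steps is continuous at the regular cardinal $\delta_\eta$. So $\operatorname{cf}\delta=\operatorname{cf}\delta_{\eta_0}>\omega$. $\square$

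**Lemma 2.5.** *If $\operatorname{cf}\tau>\omega$ and the reached ordinals are stationary in $\tau$, then $\tau$ is reached.*

**Proof:** By Fodor's lemma there is a stage $\eta_0$ such that stationarily many reached $x<\tau$ satisfy $\min I_x<\kappa_{\eta_0}<x$. For such $x$, let $\nu(x)$ be its stage, and write $x=i_{\eta_0\nu(x)}(z_x)$. Then $z_x\ge\kappa_{\eta_0}$, and $z_x=i_{\eta\eta_0}(\kappa_\eta)$ for some $\eta<\eta_0$.

Only finitely many ordinals $\ge\kappa_{\eta_0}$ have this form. Indeed, suppose $\eta<\eta'<\eta_0$ and $i_{\eta\eta_0}(\kappa_\eta)\ge\kappa_{\eta_0}$. Then $i_{\eta\eta'}(\kappa_\eta)\ge\kappa_{\eta'}$, so $i_{\eta\eta_0}(\kappa_\eta)\ge i_{\eta'\eta_0}(\kappa_{\eta'})$. The values in question therefore form a nonincreasing sequence.

So $z_x$ has a fixed value $z$ for unboundedly many $x<\tau$. If $x<x'$ are two of them, then $i_{\nu(x)\nu(x')}(x)=x'$, whence $x=\kappa_{\nu(x)}$. Let $\nu$ be the supremum of these stages. Then $i_{\eta_0\nu}(z)$ is reached at $\nu$, and it equals $\tau$. $\square$

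**Lemma 2.6.** *Let $\delta<j(\kappa)$ be reached at $\nu$, with $\operatorname{cf}\delta=\omega$.*

*(a) $\gamma_\delta(x)<o'(\delta)$ for all large $x\in I_\delta$.*

*(b) Let $Z$ be a countable subset of a set which has size $\le\delta^+$ in $K_\nu$. Then there is $h\in K_\nu$ with domain $\delta$ such that $Z\cap\operatorname{ran}\pi_{x\delta}\subseteq h''x$ for all large $x\in I_\delta$.*

*(c) Let $Y\subseteq(\min I_\delta,\delta)\setminus I_\delta$ be countable, and put $y^-=\max(I_\delta\cap y)$. Then some club of $\delta$ in $K'$ misses $(y^-,y]$ for all $y\in Y$.*

*(d) Let $X$ be a closed subset of $\delta$ whose intersection with every club of $\delta$ in $K'$ is uncountable. Then unboundedly many elements of $I_\delta$ are limit points of $X$ of uncountable cofinality.*

**Proof:** (a) This is immediate unless $\delta=\kappa_\nu$. In that case suppose that $\langle x_n:n<\omega\rangle$ is increasing and cofinal in $I_\delta$, with $\gamma_\delta(x_n)\ge o'(\delta)$. We may assume $o'(\delta)=\pi_{x_n\delta}(\varepsilon_n)$, where $\varepsilon_n\le o'(x_n)$. By (3), $W_\nu$ consists of those $A\in\mathcal P(\delta)\cap K'$ such that $\varepsilon_n\in A[x_n]$ for all large $n$. Since $M$ is closed under $\omega$-sequences, $W_\nu\in M$. This contradicts Lemma 2.2.

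(b) By Lemma 2.4, $(\delta^+)^{K_\nu}=(\delta^+)^{K'}$ has uncountable cofinality. So $Z\subseteq\operatorname{ran}h$ for some $h\in K_\nu$ with domain $\delta$. If $h$ and $z\in Z$ are both in $\operatorname{ran}\pi_{x\delta}$, then the least $h$-preimage of $z$ lies in $\operatorname{ran}\pi_{x\delta}\cap\delta=x$.

(c) Let $x=\kappa_\eta<x'=\kappa_{\eta'}$ be consecutive elements of $I_\delta$. Every ordinal below $i_{\eta,\eta+1}(x)$ has the form $i_{\eta,\eta+1}(f)(x)$, with $f:x\to x$ in $K_\eta$. The image of $x$ is not the critical point at any stage strictly between $\eta$ and $\eta'$. So $i_{\eta+1,\eta'}$ is continuous at $i_{\eta,\eta+1}(x)$. It follows that the ordinals $\pi_{x\delta}(f)(x)$ are cofinal in $x'$.

For each $y\in Y$ we can therefore choose $f_y:\delta\to\delta$ in $\operatorname{ran}\pi_{y^-\delta}$ with $f_y(y^-)>y$. Apply (b) to these functions, taking all values of $h$ to be functions from $\delta$ to $\delta$. Put $f(z)=\sup_{\zeta<z}h(\zeta)(z)$. Then $f\in K'$, and $f(y^-)>y$ for all large $y\in Y$. A final segment of the club of closure points of $f$ is as required.

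(d) Suppose there are no such elements above $t\in I_\delta$. By a *gap* we mean an open interval between consecutive elements of $I_\delta\setminus t$. The right endpoint of a gap is regular in $K'$ and is not reached, so it has uncountable cofinality. Hence it is not a limit point of $X$, and $X$ has a maximum in every gap that it meets.

Let $Y$ be the set of these maxima, and let $Z=Y\cup((X\cap I_\delta)\setminus t)$. If $Z$ were uncountable, the supremum of its first $\omega_1$ elements would be below $\delta$. It would be a limit point of both $X$ and $I_\delta$, of uncountable cofinality. So $Z$ is countable.

Take the club given by (c) for $Y$, and remove its elements $\le t$. The resulting club meets $X$ only inside $Z$, a contradiction. $\square$

The sets $I_\delta$ need not belong to $M$. The next definition, in the style of Mitchell's covering lemma, describes their cofinal $\omega$-sequences internally. It makes sense in $V$ and in any generic ultrapower, each using its own $K$.

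**Definition 2.7.** Let $\delta$ be regular in $K$ and of cofinality $\omega$. An *indiscernible sequence at* $\delta$ is a sequence $\langle(x_n,\gamma_n):n<\omega\rangle$, with the $x_n$ increasing and cofinal in $\delta$ and $\gamma_n<o(\delta)$, such that:

(i) for some $h:\delta\to o(\delta)$ in $K$, we have $\gamma_n\in h''x_n$ for all large $n$;

(ii) for each sequence $\langle A_\zeta:\zeta<\delta\rangle\in K$ of subsets of $\delta$, for all large $n$,
$$\forall\zeta<x_n\quad \big(x_n\in A_\zeta\iff A_\zeta\in U(\delta,\gamma_n)\big).$$

Let $u(\delta)\le o(\delta)$ be the least $u$ such that every indiscernible sequence at $\delta$ has $\gamma_n<u$ for all large $n$.

**Lemma 2.8.** *Let $\delta$ be as in Lemma 2.6. Up to finitely many terms, the indiscernible sequences of $M$ at $\delta$ are exactly the sequences $\langle(x_n,\gamma_\delta(x_n))\rangle$ with the $x_n$ increasing and cofinal in $I_\delta$. Consequently,*
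$$u^M(\delta)=\min_{t<\delta}\ \sup\{\gamma_\delta(x)+1:x\in I_\delta\setminus t\}.$$

**Proof:** Such a sequence belongs to $M$. After dropping finitely many terms, it satisfies (i) by Lemma 2.6(a),(b); here we replace the values of $h$ outside $o'(\delta)$ by $0$, so that $h\in K'$. Clause (ii) follows from (3) as soon as $\langle A_\zeta\rangle\in\operatorname{ran}\pi_{x_n\delta}$.

Conversely, let $\langle(x_n,\gamma_n)\rangle$ be an indiscernible sequence of $M$. By (ii), each club of $\delta$ in $K'$ contains all but finitely many $x_n$. By Lemma 2.6(c), so does $I_\delta$.

Let $h$ and $h'$ witness (i) for $\langle\gamma_n\rangle$ and $\langle\gamma_\delta(x_n)\rangle$. In $K'$, choose a set in $U'(\delta,h(\zeta))\setminus U'(\delta,h'(\zeta'))$ whenever $h(\zeta)\ne h'(\zeta')$. Index these sets by Gödel pairing, under which the elements of $I_\delta$ are closed. Applying (ii) to both sequences gives $\gamma_n=\gamma_\delta(x_n)$ for all large $n$. $\square$

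## 3. The Strength of Cardinal Preserving Ideals

**Theorem 3.1.** *Assume that there is no inner model with $o(\tau)=\tau^{++}$. Let $\kappa\ge\aleph_2$ be regular, and suppose that some normal ideal over $\kappa$ is $\aleph_1$-presaturated.*

*(1) If $NS^\omega_\kappa$ is precipitous, then $K$ has an $(\omega,\omega_1^V)$-repeat point at $\kappa$.*

*(2) If $NS_\kappa$ is precipitous, then $K$ has an $(\omega,\omega_1^V+1)$-repeat point at $\kappa$.*

No cardinal arithmetic is assumed. For $\kappa=\aleph_2$, each of the two ideal hypotheses in (1) is by itself consistent relative to one measurable, by [J-M-Mi-P] and [G1].

**Theorem 3.2.**

*(1) "GCH + $NS^\omega_{\aleph_2}$ is $\aleph_1$-preserving" is equiconsistent with an $(\omega,\omega_1)$-repeat point.*

*(2) "GCH + $NS_{\aleph_2}$ is $\aleph_1$-preserving" is equiconsistent with an $(\omega,\omega_1+1)$-repeat point.*

*In both statements GCH may be replaced by $2^{\aleph_2}=\aleph_3$.*

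We first prove Theorem 3.1. Put $\mu=\omega_1^V$. Let $\rho=\mu$ in case (1) and $\rho=\mu+1$ in case (2). In both cases $NS^\omega_\kappa$ is precipitous. By Lemma 1.5, we may assume that (H) holds in $K$.

Let $k:V\to N$ be any well-founded generic ultrapower by a normal ideal over $\kappa$. Let $U_{b(N)}$ be the first measure of the corresponding iteration. For $A\in\mathcal P(\kappa)\cap K$, the model $N$ satisfies
$$o(\kappa)=b(N),\qquad k(A)[\kappa]=\hat A\cap(b(N)+1).$$

"Almost all" will mean all members of some club. A property holds for almost all $x<\kappa$ of cofinality $\omega$ if and only if it holds of $\kappa$, with the parameters moved by $k$, in every generic ultrapower by $NS^\omega_\kappa$.

**The marked index.** Let $\beta$ be the least ordinal which some condition forces to be $u^N(\kappa)$, where $N$ is the generic ultrapower by $NS^\omega_\kappa$. For every such $N$,
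$$\beta\le u^N(\kappa)\le b(N)<o(\kappa).$$
Choose $E$ for $\beta$ by Lemma 1.6(c), and write $x^*=\max E[x]$ when this exists. In every such $N$ we have $\kappa^*=\beta$.

By Lemma 1.6 there is a club $C_0\subseteq\kappa$ such that each $x\in C_0$ of cofinality $\omega$ satisfies:

- **(Z1)** $x$ is regular in $K$, $x^*$ exists, and $x^*\le u(x)$.
- **(Z2)** If $x^*$ is a limit point of $E[x]$ and $\operatorname{cf}^K x^*\le x$, then $x^*$ is full for $x$.
- **(Z3)** Every ordinal which is full for $x$ has cofinality $\omega$ in $K$.

Similarly, if $r<\mu$, $\beta+r<o(\kappa)$ and $B\in U_{\beta+r}$, then for almost all $x$ of cofinality $\omega$,
$$x^*+r\le o(x)\ \Longrightarrow\ x^*+r\in B[x]. \tag{4}$$

When $\delta$ is understood and $\gamma<o(\delta)$, write $\lfloor\gamma\rfloor=\max(E[\delta]\cap(\gamma+1))$ if this exists. This partial function is nondecreasing. In a generic ultrapower, $x^*$ and $\lfloor\gamma\rfloor$ are computed from the image of $E$.

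Now fix a generic ultrapower $j:V\to M\subseteq V[G]$ by the $\aleph_1$-presaturated ideal, with the notation of Section 2. Call $\delta$ *suitable* if $\delta\in j(C_0)$, $\delta>\kappa$ and $\operatorname{cf}\delta=\omega$. Suitable ordinals are reached, by (Z1) and Lemma 2.4.

For a suitable $\delta$, write $\gamma(x)$ for $\gamma_\delta(x)$ and $\pi_x$ for $\pi_{x\delta}$. By (3) and Lemma 2.6(a), for each $A\in\mathcal P(\kappa)\cap K$ and all large $x\in I_\delta$,
$$\gamma(x)<o'(\delta),\qquad \pi_x\big(j(A)[x]\big)=j(A)[\delta]\cap(\gamma(x)+1). \tag{5}$$
In particular, $\pi_x(x^*)=\lfloor\gamma(x)\rfloor$ for all large $x\in I_\delta$ for which $x^*$ exists.

**Main Lemma 3.3.** *Let $\delta$ be suitable. Let $\tau\in I_\delta$ be a sufficiently large limit point of $j(C_0)$ of uncountable cofinality. Then there are $t<\tau$, an ordinal $\xi(\tau)$, and a set $D\subseteq I_\delta\cap(t,\tau)$ of suitable ordinals, stationary in $\tau$ in $V[G]$, such that:*

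*(i) $\gamma(x)<\gamma(y)$ whenever $x\in I_\delta$, $y\in D$ and $t<x<y$;*

*(ii) $\lfloor\gamma(y)\rfloor=\xi(\tau)$ for all $y\in D$.*

**Proof:** The suitable ordinals are stationary in $\tau$. By Lemma 2.5, $\tau$ is reached, so $I_\delta\cap\tau$ is a club of $\tau$. We consider only $t<\tau$ above which (5) holds for $E$. For $t<y\le\tau$ put
$$\sigma(y)=\sup\{\gamma(x)+1:x\in I_\delta\cap(t,y)\}.$$
Choose $t$ so that $\sigma=\sigma(\tau)$ is as small as possible. Increasing $t$ then does not change $\sigma$. Note that $\sigma\le o'(\delta)$.

Let $y<\tau$ be a limit point of $I_\delta$ of cofinality $\omega$. Applying Lemma 2.6(a) at $y$, and then $\pi_y$, we get
$$\gamma(x)<\gamma(y)\quad\text{for all large }x\in I_\delta\cap y. \tag{6}$$

We can increase $t$ so that $\sigma(y)<\sigma$ for all $y<\tau$. Otherwise there are $t<t_0<t_1<\dots<\tau$ such that the ordinals $\gamma(x)+1$ have supremum $\sigma$ on each $I_\delta\cap(t_n,t_{n+1})$. For $y=\sup_n t_n<\tau$, (6) would give $\gamma(y)\ge\sigma$, which is impossible.

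The function $y\mapsto\sigma(y)$ is continuous and nondecreasing, so $\operatorname{cf}\sigma=\operatorname{cf}\tau>\omega$. Let $D_0$ be the set of suitable $y\in(t,\tau)$ such that $\sigma(y')<\sigma(y)$ for all $y'\in(t,y)$. It contains all points of cofinality $\omega$ of some club of $\tau$.

Let $y\in D_0$. Then $y$ is a limit point of $I_\delta$, and every final segment of $I_\delta\cap(t,y)$ gives the same supremum $\sigma(y)$. By (6), $\gamma(y)\ge\sigma(y)$. So (i) holds for $D_0$. Since $\gamma=\pi_y\circ\gamma_y$ on $I_y$, Lemma 2.8 gives
$$u(y)=\sup\{\gamma_y(x)+1:x\in I_\delta\cap(t,y)\},\qquad \sup\pi_y''u(y)=\sigma(y). \tag{7}$$
Here $u$ is computed in $M$. Both $u(y)$ and $\sigma(y)$ have cofinality $\omega$. By (Z1), $y^*\le u(y)$.

**Case 1.** $y^*<u(y)$ for stationarily many $y\in D_0$.

For these $y$, we have $\lfloor\gamma(y)\rfloor=\pi_y(y^*)<\sigma(y)$. By continuity and Fodor's lemma, there are $y_0<\tau$ and a stationary $D\subseteq D_0\setminus y_0$ on which $\lfloor\gamma(y)\rfloor<\sigma(y_0)\le\gamma(y)$. Hence $\lfloor\gamma(y)\rfloor=\max(j(E)[\delta]\cap\sigma(y_0))$ for all $y\in D$. This proves (ii).

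**Case 2.** $y^*=u(y)$ on a set $D_1\subseteq D_0$ which contains all points of cofinality $\omega$ of a club of $\tau$.

We derive a contradiction. Let $y\in D_1$ be a limit point of $D_1$. For $y'\in D_1\cap y$, (7) gives
$$\sigma(y')\le\pi_{y'}(u(y'))=\lfloor\gamma(y')\rfloor\le\gamma(y')<\sigma(y).$$
So the ordinals $\lfloor\gamma(y')\rfloor$ are cofinal in $\sigma(y)$. They lie in $j(E)[\delta]\cap\operatorname{ran}\pi_y$. By (5) and (7), their preimages under $\pi_y$ lie in $j(E)[y]$ and are cofinal in $u(y)=y^*$. Thus $y^*$ is a limit point of $j(E)[y]$.

In $K'$ we have $y^*\le o'(y)<y^{++}$. The ordinal $(y^+)^{K'}$ has uncountable cofinality, whereas $\operatorname{cf}y^*=\omega$. Hence $\operatorname{cf}^{K'}y^*\le y$.

By (Z2) and (Z3), $y^*$ is full for $y$ and has cofinality $\omega$ in $K'$. Both statements also hold in the domain of $\pi_y$. So $\pi_y$ is continuous at $y^*$, and $\pi_y(y^*)=\sigma(y)$ is full for $\delta$ in the target model of $\pi_y$. Since $\sigma(y)<o'(\delta)$, it is also full for $\delta$ in $K'$.

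Now fix $\eta<\sigma$. For stationarily many $y$ there is $s_y<\sigma(y)$ such that $\Phi_\delta(\eta,s_y,\sigma(y))$ holds in $K'$. By Fodor's lemma, a single $s<\sigma$ bounds $s_y$ for unboundedly many $y$. Then $\Phi_\delta(\eta,s,\sigma)$ holds. So $\sigma$ is full for $\delta$ and has uncountable cofinality. This contradicts (Z3) at $\delta$. $\square$

For each such $\delta$ and $\tau$, fix $t$, $D$ and $\xi(\tau)$ as in the Main Lemma. The ordinals $\gamma(y)$, for $y\in D$, increase strictly and are $\ge\xi(\tau)$, and $D$ is uncountable. Hence
$$\text{for every }r<\mu,\quad \gamma(y)>\xi(\tau)+r\ \text{ for all large }y\in D. \tag{8}$$

In $V$, for $r<\mu$, put
$$S_r=\{x\in C_0:\operatorname{cf}x=\omega,\ x^*+r<o(x)\}.$$
Let $S$ be the set of $\tau<\kappa$ of uncountable cofinality in which every $S_r$ is stationary. By (8), every $\tau$ as in the Main Lemma belongs to $j(S)$.

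Say that a club $C\subseteq\kappa$ is *large at* $\delta$ if its intersection with every club of $\delta$ in $K$ is uncountable. In every generic ultrapower $k:V\to N$ by $NS^\omega_\kappa$, the club $k(C)$ is large at $\kappa$, because the intersections in question have order type $\kappa$. So $C$ is large at almost all $\delta$ of cofinality $\omega$.

The treatment of case (2) in the next two lemmas adapts [G3, Section 1].

**Lemma 3.4.** *We have $\beta+\rho\le o(\kappa)$. In case (2), for each $A\in U_{\beta+\mu}$, almost all $\tau\in S$ satisfy:*

*(S1) $\tau^*$ exists and $\tau^*+\mu\in A[\tau]$;*

*(S2) for each $B\in U(\tau,\tau^*)$, we have $x^*\in B[x]$ for almost all $x<\tau$ of cofinality $\omega$.*

**Proof:** Let $C\subseteq C_0$ be a club in $V$. Then $j(C)$ is large at some suitable $\delta$. Lemma 2.6(d) gives $\tau\in j(C)$ to which the Main Lemma applies. So $j(C)\cap j(S)\ne\emptyset$. Hence $S$ is stationary in $V$, and so is each $S_r$. A generic ultrapower by $NS^\omega_\kappa$ with $\kappa\in k(S_r)$ shows that $\beta+r<o(\kappa)$. This settles case (1).

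In case (2), let $k:V\to N$ be a generic ultrapower by $NS_\kappa$ with $\kappa\in k(S)$. Each $S_r$ is stationary in $\kappa$ in $N$, and $N$ contains all clubs of $\kappa$ from $V$. By (4), applied to $B$ or to its complement, a set $B\in\mathcal P(\kappa)\cap K$ belongs to $U_{\beta+r}$ if and only if
$$N\models\text{“}x^*+r\in B[x]\text{ for almost all }x\in S_r\text{”}.$$
Thus $U_{\beta+r}\in N$ for all $r<\mu$.

Each $U_\gamma$ with $\gamma<\beta$ is also in $N$. It is computed from $U_\beta$ and a function in $K$ from $\kappa$ to $V_\kappa$ which represents it modulo $U_\beta$. By Lemma 2.2, which did not use presaturation, $b(N)\ge\beta+\mu$. So $\beta+\mu<o(\kappa)$.

In $N$ we now have $\kappa^*=\beta$ and $\beta+\mu\in k(A)[\kappa]$. Also (S2) holds there for $\kappa$, by (4) with $r=0$. Since $N$ was arbitrary, the lemma follows. $\square$

Let $F=\bigcap_{r<\rho}U_{\beta+r}$. This is a normal filter in $K$.

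**Lemma 3.5.** *For each $A\in F$ there is a club $C_A\subseteq C_0$ in $V$ with the following property. If $\delta$ is suitable and $\tau\in I_\delta$ is a sufficiently large limit point of $j(C_A)$ of uncountable cofinality, then*
$$[\xi(\tau),\xi(\tau)+\rho)\subseteq j(A)[\delta].$$

**Proof:** Choose $C_A$ so that its points of cofinality $\omega$ satisfy (4) for $B=A$ and all $r<\mu$. In case (2), require also that the points of $C_A\cap S$ satisfy (S1) and (S2).

Let $r<\mu$, and take a large $y\in D\cap j(C_A)$. By (8), $y^*+r<o'(y)$, so $y^*+r\in j(A)[y]$. By (5), $\xi(\tau)+r\in j(A)[\delta]$.

It remains to treat $r=\mu$ in case (2). Since $\tau\in j(C_A\cap S)$, it satisfies (S1) and (S2) in $M$. In particular, $\tau^*<o'(\tau)$. Let $\tau=\kappa_\eta$. For $y\in D$, the ordinal $\bar\xi=\pi_{y\tau}(y^*)$ satisfies $\pi_\tau(\bar\xi)=\xi(\tau)$, so it does not depend on $y$.

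Let $B\in U'(\tau,\tau^*)$. By (S2) and the stationarity of $D$, there is $y\in D$ with $y^*\in B[y]$ and $B\in\operatorname{ran}\pi_{y\tau}$. By (3), $B\in U^{K_\eta}(\tau,\bar\xi)$. So the measures of $K_\eta$ on $\tau$ with indices $\tau^*$ and $\bar\xi$ coincide, and $\tau^*=\bar\xi$. Now (S1) and (5) give $\xi(\tau)+\mu\in j(A)[\delta]$. $\square$

We have found intervals of length $\rho$ inside $j(A)[\delta]$. Next we arrange that such intervals occur cofinally in one ordinal, independently of $A$.

By a *pair* we mean $(C,A)\in V$ with $A\in F$ and $C\subseteq C_A$ a club. A *$(C,A)$-sequence at* $\delta$ is an indiscernible sequence $\langle(x_n,\gamma_n)\rangle$ at $\delta$ such that, for all $n$, we have $x_n\in C$, the ordinal $\lfloor\gamma_n\rfloor$ exists, and
$$[\lfloor\gamma_n\rfloor,\lfloor\gamma_n\rfloor+\rho)\subseteq A[\delta].$$
Its *height* is $\min_m\sup_{n\ge m}(\lfloor\gamma_n\rfloor+1)$.

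**Lemma 3.6.** *Let $(C,A)$ be a pair, and let $k:V\to N$ be a generic ultrapower by $NS^\omega_\kappa$. Then in $N$ there is a $(k(C),k(A))$-sequence at $\kappa$ of maximal height.*

**Proof:** We first show that $M$ has a $(j(C),j(A))$-sequence of maximal height at every suitable $\delta$ at which $j(C)$ is large.

Let $J$ be the set of $x\in I_\delta\cap j(C)$ such that $\gamma(x)<o'(\delta)$, the ordinal $\lfloor\gamma(x)\rfloor$ exists, and
$$[\lfloor\gamma(x)\rfloor,\lfloor\gamma(x)\rfloor+\rho)\subseteq j(A)[\delta].$$
If $\tau\in I_\delta$ is a sufficiently large limit point of $j(C)$ of uncountable cofinality, then its set $D$ satisfies $D\cap j(C)\subseteq J$, by Lemmas 3.3 and 3.5. So Lemma 2.6(d) shows that $J$ is unbounded in $\delta$.

Put
$$a=\min_{s<\delta}\ \sup\{\lfloor\gamma(x)\rfloor+1:x\in J\cap(s,\delta)\}.$$
By Lemma 2.8, every $(j(C),j(A))$-sequence at $\delta$ has height $\le a$. The value $a$ is attained if $a$ is a successor or has cofinality $\omega$.

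Suppose $\operatorname{cf}a>\omega$. Fix $s$ attaining the minimum, so large that Lemmas 3.3 and 3.5 apply above $s$. Since $\operatorname{cf}\delta=\omega$, there is a least $\tau<\delta$ such that
$$\sup\{\lfloor\gamma(x)\rfloor+1:x\in J\cap(s,\tau)\}=a.$$
Then $\tau$ is a limit point of $J$ and $\operatorname{cf}\tau=\operatorname{cf}a>\omega$. So $\tau\in I_\delta$, and $\tau$ is a limit point of $j(C)$.

Consider its $t$, $D$ and $\xi(\tau)$. Since $D\cap j(C)\subseteq J$, we have $\xi(\tau)<a$. By (i) and (ii) of the Main Lemma, $\lfloor\gamma(x)\rfloor\le\xi(\tau)$ for all $x\in J\cap(t,\tau)$. By the minimality of $\tau$, the values on $J\cap(s,t]$ are bounded below $a$ as well. This contradicts the choice of $\tau$, and proves the assertion about $M$.

That assertion is first order in $M$, and $\kappa$ enters it only as a lower bound for $\delta$. By elementarity of $j$, there is $s_0<\kappa$ such that in $V$ there is a $(C,A)$-sequence of maximal height at every $\delta\in C_0$ above $s_0$ which has cofinality $\omega$ and at which $C$ is large. Apply $k$ and take $\delta=\kappa$. $\square$

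**Proof of Theorem 3.1:** Take a generic ultrapower $k:V\to N$ by $NS^\omega_\kappa$ with $u^N(\kappa)=\beta$. For each pair, let $a(C,A)$ be the maximal height given by Lemma 3.6. Then $0<a(C,A)\le\beta$. Shrinking $C$ and $A$ does not increase $a(C,A)$. Let $\alpha=a(C_1,A_1)$ be the least value.

For $A\in F$ put
$$Y_A=\{\xi\in\hat E\cap\alpha:[\xi,\xi+\rho)\subseteq\hat A\}.$$
The pair $(C_1\cap C_{A\cap A_1},A\cap A_1)$ also has value $\alpha$. Since $k(A)[\kappa]\subseteq\hat A$ and $k(E)[\kappa]=\hat E$, it follows that
$$\sup\{\xi+1:\xi\in Y_A\}=\alpha\quad\text{for all }A\in F.$$

For each $\xi<\beta$, (1) gives $B\in U_\xi$ with $\kappa\setminus B\in F$. So $\alpha$ is not a successor. Thus $\alpha$ is a limit, and every $Y_A$ is unbounded in it.

Take a sequence of height $\alpha$, and a function $h$ witnessing Definition 2.7(i) for it. Then $h\in K$, and the ordinals $\lfloor h(\zeta)\rfloor$ below $\alpha$ are cofinal in $\alpha$. So $\operatorname{cf}^K\alpha\le\kappa$.

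Since $F$ is normal, Lemma 1.4 applies in $K$ to $\{Y_A:A\in F\}$. We obtain $\alpha'\le\alpha\le\beta$, of cofinality $\omega$ in $K$, in which every $Y_A$ is unbounded.

The ordinal $\beta$ reflects at $\alpha'$. Indeed, if $B\in U_\beta$, then $A=B\cup(\kappa\setminus E)$ is in $F$, and $Y_A\subseteq\hat B$. By Lemma 1.3 and (H), we must have $\beta<\alpha'+\mu$. Hence $\alpha'+\rho=\beta+\rho\le o(\kappa)$.

Finally, suppose $[\alpha',\alpha'+\rho)\subseteq\hat A$. Then $A\in F$, so $Y_A$ is unbounded in $\alpha'$. Thus $\alpha'$ is an $(\omega,\rho)$-repeat point. $\square$

**Proof of Theorem 3.2:** The upper bounds are those of Gitik and Shelah. An $(\omega,\omega_1)$-repeat point gives a model of GCH in which $NS^\omega_{\aleph_2}$ is $\aleph_1$-preserving, and an $(\omega,\omega_1+1)$-repeat point does the same for $NS_{\aleph_2}$. See Theorem 2.2 of [G-S] and the discussion preceding Lemma 2.5 there.

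For the lower bounds, suppose first that there is an inner model with $o(\tau)=\tau^{++}$. We may take it to satisfy GCH and to have a coherent sequence. There $\tau^{++}$ is full for $\tau$, since $\tau$ has only $\tau^+$ subsets. Lemmas 1.6(a) and 1.5 give the repeat points.

Otherwise, $2^{\aleph_2}=\aleph_3$ makes the ideal $\aleph_1$-presaturated, and Theorem 3.1 applies. If $\omega_1^K=\omega_1^V$, we are done. If not, force over $K$ with $\mathrm{Col}(\omega,{<}\omega_1^V)$. This forcing has size $<\kappa$, so the coherent sequence lifts. If a condition $p$ forces $\dot A$ into a lifted measure on $\kappa$, then $\{x:p\Vdash x\in\dot A\}$ belongs to the original measure. So the repeat point is preserved. $\square$

For regular $\mu>\aleph_1$, under GCH, precipitousness of $NS^\omega_{\mu^+}$ requires an $(\omega,\mu)$-repeat point [G2], and precipitousness of $NS_{\mu^+}$ requires an $(\omega,\mu+1)$-repeat point [G3, Theorem 1.1]. With Theorem 3.2, the assumptions used in [G-S] for $\aleph_1$-preservation are therefore optimal at the successor of every regular uncountable cardinal.

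The equiconsistency for $\aleph_2$-preservation in [G-S, Theorem 2.1] is stated for $\mu>\aleph_2$. For completeness we include the case $\mu=\aleph_2$. It needs only a small variation of [G3, Proposition 2.3].

**Proposition 3.7.** *For regular $\mu\ge\aleph_2$, both "GCH + $NS^\omega_{\mu^+}$ is $\aleph_2$-preserving" and "GCH + $NS_{\mu^+}$ is $\mu$-preserving" have exactly the strength of an up-repeat point.*

**Proof:** The upper bound is proved in [G-S] by a Levy collapse, using Corollary 1.15(1) there. That argument does not need $\mu>\aleph_2$.

For the lower bound, let $\kappa=\mu^+$, assume GCH, and let $NS^\omega_\kappa$ be $\aleph_2$-preserving. By counting sets, $o(\tau)=\tau^{++}$ gives an up-repeat point, so we may work with $K$. Let $b$ be the least possible value of $b(N)$ for this ideal, and let $N\subseteq V[H]$ be a generic ultrapower realizing it. Suppose $\max\hat E=b$, and define $x^*$ from this $E$.

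By $\aleph_2$-presaturation, $V[H]$ has no new subsets of $\omega_1$, and it satisfies CH and $\operatorname{cf}((\kappa^+)^V)\ge\aleph_2$. Also $\operatorname{cf}\kappa=\omega$ there. In this situation, [G3, Proposition 2.1] gives a cofinal sequence $\langle\tau_n:n<\omega\rangle$ in $\kappa$, of ordinals of uncountable cofinality, which is almost contained in every club from $V$. This sequence belongs to $N$.

By the minimality of $b$, each $B\in U_b$ satisfies $x^*\in B[x]$ for almost all $x<\kappa$ of cofinality $\omega$. So $N$ can define $U_b$ as the set of $B\in\mathcal P(\kappa)\cap K$ such that, for all large $n$, we have $x^*\in B[x]$ for almost all $x<\tau_n$ of cofinality $\omega$. This contradicts Lemma 2.2. Hence $b$ is an up-repeat point. $\square$

**Remarks.**

(1) In Theorem 3.2, the assumption $2^{\aleph_2}=\aleph_3$ serves only to pass from $\aleph_1$-preservation to $\aleph_1$-presaturation. We do not know whether it can be dropped.

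(2) We have not improved the bounds of [G-S] over an inaccessible cardinal.

## References

Theorem numbers in [G-S] and [G3] refer to the arXiv versions.

[B-T] J. Baumgartner and A. Taylor, Saturation properties of ideals in generic extensions II, Trans. Amer. Math. Soc. 271 (1982), 587–609.

[G1] M. Gitik, The nonstationary ideal on $\aleph_2$, Israel J. Math. 48 (1984), 257–288.

[G2] M. Gitik, Some results on the nonstationary ideal, Israel J. Math. 92 (1995), 61–112.

[G3] M. Gitik, Some results on the nonstationary ideal II, Israel J. Math. 99 (1997), 175–188; arXiv:math/9412209.

[G-S] M. Gitik and S. Shelah, Cardinal preserving ideals, J. Symbolic Logic 64 (1999), 1527–1551; arXiv:math/9605234.

[J-M-Mi-P] T. Jech, M. Magidor, W. Mitchell and K. Prikry, Precipitous ideals, J. Symbolic Logic 45 (1980), 1–8.

[Mi1] W. Mitchell, The core model for sequences of measures I, Math. Proc. Cambridge Philos. Soc. 95 (1984), 229–260.

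[Mi2] W. Mitchell, The covering lemma, in Handbook of Set Theory, Springer, 2010.

[Z] M. Zeman, Inner Models and Large Cardinals, de Gruyter, 2002.
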